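\documentclass{epl}
\usepackage{amsmath,amssymb}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Nb}{\mathcal{N}}

\begin{document}

\title{Linear widening of the stress response peaks\\
       in an ordered packing of frictional beads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Linear widening of the stress response peaks}
\institute{}
\maketitle

\begin{abstract}
We consider a two-dimensional lattice of beads with friction coefficient $\mu$,
and give the same weight to all admissible force networks. Simulations of this
lattice by Breton \etal\ gave a stress response with two peaks of width
$\sqrt{Dz}$ at depth $z$, with $D\propto\mu^{2.5}$. We derive rigorous bounds on
the mean linear response, uniform in the size of the system. For every
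$\mu<\sqrt3$ except one value, a load modulated at wave number $k$ penetrates, in
the mean square sense, to a depth at most of order $1/|k|$. This excludes
diffusive widening. At small $\mu$ we obtain matching upper and lower bounds: the
penetration depth is of order $1/(\mu|k|)$. The response to a point load then
keeps two peaks at all depths, within a distance $O(\mu z)$ of the lattice
directions. Their width is at most of order $1+\mu z$ at each depth, and is of this
order on a logarithmic average over depths. No closure relation or continuum
approximation is used.
\end{abstract}

In a packing of rigid grains with friction, mechanical equilibrium generally
leaves part of the contact forces undetermined. A basic question of granular
statics is which large scale law emerges from this indeterminacy, see e.g.\
\cite{PGDG}. The usual probe is the response function, that is the mean extra
stress created inside a layer by a small force applied at one point of its surface.

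Experiments show that this function depends on the structure of the packing. Sand
responds with one peak whose width is proportional to the depth \cite{sand}.
Ordered arrays of discs respond with two peaks, which spread faster when the
friction is larger \cite{Geng}. In simulations of deformable grains, friction
extends the range in which the response is elastic \cite{GG}.

The number of peaks does not suffice to choose between theories, but their width
does. Hyperbolic models with weak disorder give two peaks that widen like
$\sqrt z$ \cite{noisy}. Anisotropic elasticity can also give two peaks, but these
widen like $z$ \cite{Otto}. Both descriptions start from a postulated constitutive
relation. The force network ensemble \cite{FNE} does not: it is the flat measure on
all equilibrated forces that respect the contact inequalities. Field theories
built on such measures predict an elastic behavior \cite{fields}, but they assume
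the form of the coarse-grained action.

The simplest frictional test case is the lattice of Eloy and Cl\'ement \cite{Eloy},
where each bead touches two beads above and two below. Breton, Claudin, Cl\'ement
and Zucker \cite{Breton} generated its force networks layer by layer, with local
repairs, aiming at an unbiased scan of the solutions. They found peaks at $\pm cz$
of width $\sqrt{Dz}$, with $c_0-c\propto\mu$ and $D\propto\mu^{2.5}$ at small $\mu$,
where $c_0=\tan30^\circ$. Ostojic and Panja \cite{OP} then sampled the flat measure
by Monte Carlo, on $20$ layers and with a finite overload. They observed instead an
essentially linear widening at $\mu=0.3$, and a crossover to a single peak at larger
friction. To our knowledge, neither law has been derived from the model. In this
letter we prove that the widening is linear in the flat ensemble, and we find the
order of its rate at small friction.

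The beads have unit diameter and no weight. They are labelled by a layer
$z=0,\dots,H-1$ and an abscissa $x\in\mathbb Z+z/2$, periodic with period $L$. With
these labels the frictionless rays are $x=\pm z/2$. Bead $(x,z)$ rests on two
contacts $\sigma=\pm$, directed towards $(x+\sigma/2,z+1)$. The last layer rests on
fixed beads, and each top bead receives a vertical force $f(x)$ through its center.
We write the force sent downwards through a contact as $Z$ vertically and
$\sigma(Z+\mu s)/\sqrt3$ horizontally. Its normal and tangential parts are
$f^N=(4Z+\mu s)/(2\sqrt3)$ and $f^T=\mu s/2$. For $\mu<\sqrt3$, the Coulomb
condition $|f^T|\le\mu f^N$ says that two `slacks' are non-negative:
\begin{equation}\label{slack}
u^\pm=\beta_\pm Z\mp s\ge0,\qquad \beta_\pm=4/(\sqrt3\mp\mu).
\end{equation}
Denote the up-left, up-right, down-left and down-right contacts of a bead by $UL$,
$UR$, $DL$ and $DR$. Force and torque balance read
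\begin{equation}\label{balance}
Z_{DR}-Z_{UL}=Z_{UR}-Z_{DL}=\mu(s_{UL}-s_{UR})=\mu(s_{DL}-s_{DR}).
\end{equation}
On a top bead they give $Z_\pm=f/2$ and $s_+=s_-$. The two contacts of a top bead
therefore have the same slacks, and we count them once.

These equations leave one free number $q(x,z)$ per bead. It can be seen as attached
to the void below the bead, like the loop forces of \cite{Ball}. Let
$T_\sigma q(x,z)=q(x-\sigma/2,z-1)$, with $q=0$ in the layer $z=-1$. By induction on
$z$, the general solution is
\begin{equation}\label{param}
s_\sigma=(1+T_{-\sigma})\,q,\qquad
(1-T_\sigma)Z_\sigma=\mu\,(T_\sigma-T_{-\sigma})\,q\quad(z\ge1).
\end{equation}
We label the constraints (\ref{slack}) by an index $j$. The admissible slack vectors
$u=(u_j)$ form a convex polytope $K$, which is bounded because the total vertical
force is the same in each layer. For $\mu\ge\sqrt3$ a row of contacts can carry an
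arbitrary horizontal compression, and there is no flat measure.

Brackets denote the uniform average on $K$. We take $f=1$, add a force $F$ on the
bead $x=0$, and define
\[
P(x,z)=\partial_F\av{Z_+(x,z)+Z_-(x,z)}\big|_{F=0},\qquad
\hat P(k,z)=\sum_xe^{-ikx}P(x,z),
\]
where $k\in(2\pi/L)\mathbb Z$ and $-\pi<k\le\pi$. Our results are the following.

(a) \emph{Let $0<\mu<\sqrt3$ and $\mu\ne\sqrt3/7$. There are constants $C$, $z_0$ and
$L_0$, depending only on $\mu$, such that for all $L\ge L_0$, $H$ and $k$,}
\begin{equation}\label{resA}
\sum_{z_0\le z<H}|\hat P(k,z)|^2\le C\min\Big(H,\frac1{|k|}\Big).
\end{equation}

(b) \emph{There are absolute constants $\mu_0>0$, $C$ and $L_0$ such that for all
$0<\mu\le\mu_0$, $L\ge L_0$, $H$, $k$, $z<H$ and $1\le h\le H$,}
\begin{gather}
|\hat P(k,z)-\cos(kz/2)|\le C\sqrt{\mu|k|z},\label{rays}\\
\sum_{z<h}|\hat P(k,z)|^2\asymp\min\Big(h,\frac1{\mu|k|}\Big).\label{resB}
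\end{gather}
Here $\asymp$ means that the ratio lies between $1/C$ and $C$. We treat both cases
together. Constants may change from line to line. They may depend on $\mu$ in case
(a) only, and never on $L$ or $H$.

Let us first see what this means for the profile. We measure its width by
$W(z)=1/\sum_xP(x,z)^2$. For two separated gaussian peaks this is $4\sqrt\pi$ times
their standard deviation. Parseval's identity is $1/W=L^{-1}\sum_k|\hat P|^2$, so
(\ref{resA}) gives
\[
\sum_{z_0\le z<H}\frac1{W(z)}\le C\ln H\qquad(L\ge H\ge2).
\]
Diffusive peaks would make this sum of order $\sqrt{H/D}$. Any law $W\sim z^\alpha$
with $\alpha<1$ is excluded in the same way.

In case (b) we have more precisely
\begin{equation}\label{width}
W(z)\le C(1+\mu z),\qquad
\sum_{z<h}\frac1{W(z)}\asymp\frac{\ln(1+\mu h)}{\mu}\quad(L\ge\mu h).
\end{equation}
The second relation is (\ref{resB}) summed over $k$. For the first, keep the wave
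numbers $k\ge0$ for which the error in (\ref{rays}) is at most $1/4$, and use
\begin{equation}\label{cos}
\sum_{m=0}^{n-1}\cos^2(mt/2)=\frac n2+\frac14+\frac{\sin[(n-\frac12)t]}{4\sin(t/2)}\ge\frac n4 .
\end{equation}
To check (\ref{cos}), reduce $t$ to $[0,\pi]$ and note that the last fraction is
negative only if $\sin(t/2)\ge1/(n-\frac12)$. By (\ref{width}), the depths $z<h$ at
which $W<\gamma\mu z$ satisfy $\sum1/z\le C\gamma\ln(1+\mu h)$. Thus $W\asymp\mu z$ at
large depth, apart from a set of depths of arbitrarily small logarithmic density.

Equation (\ref{rays}) locates the peaks. Filter the profile so as to keep only the
wave numbers $|k|\le1/\Lambda$, with $1\le\Lambda\le L$. It then differs from two
filtered point forces $1/2$ at $x=\pm z/2$ by at most $C\sqrt{\mu z/\Lambda}$ times
their height $1/\Lambda$. At small friction $\Lambda$ can be a large multiple of
$\mu z$ and still be much smaller than $z$. In a wide layer the two peaks are
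therefore resolved at every depth, and they lie within $O(\mu z)$ of the rays.

All these statements come from one inequality. Let $G_j=\partial_F\av{u_j}|_{F=0}$ be
the response to a load $f=1+F\varphi$. Let $U$ be the slack vector of \emph{any}
solution of the balance equations with load $\varphi$, with no sign condition. Let
$J$ be the set of constraints at depth $z\ge z_0$ in case (a), and the set of all
constraints in case (b). We shall prove that $G$ exists, is linear in $\varphi$, and
satisfies
\begin{equation}\label{key}
\sum_{j\in J}|G_j|^2\le C\sum_j|U_j|^2 .
\end{equation}
At small $\mu$ the right-hand side is comparable to
$\sum[(f^N)^2+(f^T/\mu)^2]$. This is the energy of a network of springs whose
tangential stiffness is $\mu^2$ times the normal one.

To deduce (a) and (b), take $\varphi=e^{ikx}$ and put $\omega=e^{ik/2}$. We may assume
$k\ne0$, since $\hat P(0,z)=1$. For fields proportional to $e^{ikx}$, equation
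(\ref{param}) becomes
\begin{equation}\label{fourier}
s_\sigma(z)=q(z)+\omega^\sigma q(z-1),\qquad
\omega^{\sigma z}Z_\sigma(z)=\frac12-2i\sigma\mu\sin\frac k2\sum_{z'<z}\omega^{\sigma(z'+1)}q(z').
\end{equation}
Let $n=\lceil4/(\mu|\sin(k/2)|)\rceil$. Choose
$q(z)=A_+\omega^{-z-1}+A_-\omega^{z+1}$ for $z<n$, and $q=0$ below. Both $Z_\sigma$
vanish for $z\ge n$ if
\[
nA_\sigma+A_{-\sigma}\sum_{z<n}\omega^{2\sigma(z+1)}=\frac1{4i\sigma\mu\sin(k/2)}\qquad(\sigma=\pm).
\]
The geometric sums have modulus at most $1/|\sin(k/2)|\le n/2$, so this system has a
solution with $|A_\pm|\le1/8$. The resulting field $U$ is bounded and vanishes for
$z>n$. Hence (\ref{key}) bounds the sum over $z$ of $|Z_\sigma|^2+|s_\sigma|^2$ in the
true response by $C\min(H,1/(\mu|k|))$, the sum starting at $z_0$ in case (a). Since
$\hat P=Z_++Z_-$, this proves (\ref{resA}).

The true response also obeys (\ref{fourier}). With $Q(z)=\omega^{\sigma z}q(z)$ we
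have $Q(z)+Q(z-1)=\omega^{\sigma z}s_{-\sigma}(z)$. Grouping the terms of the sum in
pairs, we obtain in case (b)
\[
\Big|\omega^{\sigma z}Z_\sigma(z)-\frac12\Big|\le\mu|k|\sum_{z'<z}|s_{-\sigma}(z')|\le C\sqrt{\mu|k|z}
\]
by the Cauchy--Schwarz inequality. This is (\ref{rays}). It gives the upper bound in
(\ref{resB}) when $h\le1/(\mu|k|)$, and (\ref{key}) gives it otherwise. The lower
bound follows from (\ref{cos}), applied to the layers where the error in
(\ref{rays}) is at most $1/4$.

The difficulty in (\ref{key}) is that the flat measure has no energy whose convexity
could be used. All the stiffness comes from the facets of $K$. We rely on three known
results about the uniform measure on a convex body in a Euclidean space.

(i) Its marginals are log-concave. In dimension at most three, a log-concave density
is bounded by $C(\det\Cov)^{-1/2}$. A log-concave variable departs from its mean by
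$t$ standard deviations with probability at most $e^{1-t}$ \cite{LV}.

(ii) If $\av g=0$, the Neumann problem $-\nabla^2\phi=g$ has a solution in the Sobolev
space $H^2$. The field $v=\nabla\phi$ is tangent to the boundary and satisfies
$\av{\|\nabla v\|^2}\le\av{g^2}$, where $\|\cdot\|$ is the Hilbert--Schmidt norm
\cite{Grisvard}.

(iii) There is an absolute constant $C_0\ge1$ such that
$\Var\,g\le C_0\,\Gamma_0\av{|\nabla g|^2}$ for all $g\in H^1$, where $\Gamma_0$ is the
largest eigenvalue of the covariance matrix. This is the Kannan--Lov\'asz--Simonovits
inequality, recently proved by Bizeul, Klartag and Lehec \cite{BKL}, building on the
work of Song and Zhang \cite{SZ}.

The use of (ii) to estimate correlations follows \cite{HS,Klartag}. Deformations
adapted to hard constraints were used for random surfaces in \cite{MP}. The closest
mathematical work is that of Narayanan and Vu \cite{NV} on random hives, another
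polytope of lattice fields. They show that a finite modification can saturate any
given constraint, and deduce that the entropy is strictly concave. Our second step
is a property of the same kind, but it must hold uniformly in the system size and,
in case (b), in the friction and up to the loaded surface. There are four steps,
and $f=1$ unless stated otherwise.

The first step is to show that slacks are rarely small. We call `move' the change
$\eta=(\eta_j)$ of the slacks caused by a change of $q$. Moves form a space $\V$ with
norm $|\eta|^2=\sum\eta_j^2$, and $K$ is a convex body in a translate of $\V$. If $\xi$
has finite support, the change of $q$
\begin{equation}\label{dump}
\xi^{[n]}=(1-T_+^n)(1-T_-^n)\,\xi
\end{equation}
alters only finitely many contacts, by (\ref{param}), because $1-T_\sigma$ divides
$1-T_\sigma^n$. It consists of $\xi$ and three deeper copies, and above these copies it
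acts like $\xi$. Any part of a move that falls below the bottom is discarded. We take
$L_0$ so large that the local constructions below do not wrap around the system. Note
also that (\ref{slack}) and (\ref{balance}) give, by induction, $Z=\frac12+O(\mu)$
everywhere on $K$ down to any fixed depth.

Let us list the linear relations between the variable parts of at most three slacks.
A slack of bead $(x,z)$ contains $q(x,z)$, and no other variable of depth $z$ or more.
The deepest slacks of a relation must therefore belong to a single bead, and combine
into $a_+Z_++a_-Z_-+a_0(s_+-s_-)$. In each layer the coefficients of this expression
add up to zero. It cannot cancel a remaining slack, which has exactly one variable in
its own deepest layer. So the relation involves one bead only, and there are three
possibilities.

For $z\ge2$, the coefficients of $q(x\mp1,z-2)$ give $a_\pm=0$. Then $a_0=0$, and there
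is no relation. For $z=0$, the two slacks have a constant sum larger than $2$. For
$z=1$, we have $Z_\pm=\frac12\pm\mu(s_--s_+)$, so the four slacks are functions of $s_+$
and $s_-$. Inspection shows that any two are independent unless $2\mu\beta_-=1$. If
three vanish, then for instance $Z_+=s_+=0$, whence $Z_-=1$ and $s_-=-1/(2\mu)$, and
again $2\mu\beta_-=1$. This is the excluded value $\mu=\sqrt3/7$.

Call a set of constraints `tight' if its slacks are all below $u_*$ at some point of
$K$. We have shown that, for $u_*$ small enough, every tight set of at most three
constraints is linearly independent. In particular no two constraints share a facet.
In case (b) we can take $u_*=1/2$, because $Z=\frac12+O(\mu)$ in the layers $0$ and $1$.

The argument used only the variables in the layers of the set and in the two layers
above. For a tight set of bounded diameter, (\ref{dump}) thus provides `dual moves' of
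bounded range: each changes one slack of the set by $1$ and leaves the others
unchanged. Let $B$ bound their entries. There are finitely many geometries, so
$B\le C$ in case (a). In case (b) we have $B\le C$ when the contacts are distinct,
since the independence argument then remains valid at $\mu=0$. Otherwise
$B\le C\mu^{-C}$, since the minors involved are non-zero rational functions of $\mu$.

Translations and the reflection $x\to-x$ make all contacts of a layer equivalent.
Hence $\av Z=1/2$ and $\av{u^+}+\av{u^-}=(\beta_++\beta_-)/2>2$. Let $\rho_j$ be the
probability density of $u_j$ at zero. Log-concavity gives
$\Prob(u_j>t)\le e^{-\rho_jt}$, so $\rho_j\av{u_j}\le1$. For a move $\eta$, let $t_\eta$
be the length, in units of $\eta$, of the chord of $K$ through $u$ in the direction
$\eta$. Counting chords by either of their ends, we get
\begin{equation}\label{chord}
\av{1/t_\eta}=\sum_{j:\,\eta_j>0}\rho_j\eta_j=\sum_{j:\,\eta_j<0}\rho_j|\eta_j| .
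\end{equation}
Adding the same constant to $s$ on a whole layer is a move. For this move
(\ref{chord}) says that $\rho^+=\rho^-$ in the layer. One of the two mean slacks
exceeds $1$, and therefore $\rho_j\le1$ for all $j$.

For a general move, (\ref{chord}) now gives $\av{t_\eta^2}\ge4/(\sum|\eta_j|)^2$. The
point $u$ is uniform on its chord, so every linear form satisfies
$\Var(\lambda\cdot u)\ge(\lambda\cdot\eta)^2/[3(\sum|\eta_j|)^2]$. Taking combinations
of dual moves, we see that the covariance matrix of a tight set is at least
$1/(CB^2)$. By (i), for one constraint and for three distinct constraints at bounded
distance,
\begin{equation}\label{small}
\Prob(u_j<t)\le Ct,\qquad \Prob(u_j,u_l,u_m<t)\le CB^3t^3\qquad(t\le u_*).
\end{equation}

We shall use the first bound in the following form. Let $S_1,S_2,\dots$ be given sets
of constraints with $|S_r|\le C_1r$, and let $t_r$ be the minimum of $1$ and of the
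slacks in $S_r$. For any $M$ and $r_0$,
\begin{equation}\label{harmonic}
\Prob\Big(\sum_{r=r_0}^Rt_r<M\Big)\to0\quad\mbox{as }R\to\infty,
\end{equation}
uniformly in the choice of the sets. Indeed $\Prob(t_r<\gamma/r)\le CC_1\gamma$. By
Markov's inequality, the indices with $t_r\ge\gamma/r$ carry half of the sum $\sum1/r$,
except with probability $2CC_1\gamma$. Take $\gamma$ small, and then $R$ large.

The second step is to show that each facet can be reached locally. We say that a move
$\eta$ `reaches' $j$ from $u$ if the $j$-th entry of $u+\eta$ is negative and all the
others are non-negative. Fix $\epsilon>0$. We claim that, for suitable $z_0$ or $\mu_0$,
each $j\in J$ has a finite set $\mathcal M_j$ of moves such that
\begin{equation}\label{reach}
\sum_{\eta\in\mathcal M_j}|\eta|^2\le C_\epsilon,\qquad
\Prob(\mbox{some }\eta\in\mathcal M_j\mbox{ reaches }j)\ge1-\epsilon .
\end{equation}
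We shall make finitely many successive choices of constants. Each is allowed to fail
on an event whose probability is a small fraction of $\epsilon$.

It is enough to find a move of bounded size and range, depending on $u$, that brings
$u_j$ below a fixed $-\kappa<0$ and leaves the other slacks non-negative. Indeed, by
(\ref{small}) and Markov's inequality we may assume that all slacks within this range
lie in a fixed interval $[\kappa',1/\kappa']$. If we shrink the move slightly, all the
required inequalities hold there with a fixed margin. We can then replace the move by
a nearby element of a fixed finite net, which we take as $\mathcal M_j$. In case (b)
the same margin absorbs the changes of $Z$, which are $O(\mu)$, provided $\mu_0$ is
chosen last. In that case we need only follow the changes of $s$. Let $e$ be the
contact of $j$, and $\ell$ the lattice line through it.

In case (b), consider the graph whose vertices are the variables $q$, together with
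one vertex $o$ for the layer $-1$. Each contact is an edge joining the two variables
that appear in its $s$. This graph is the lattice of voids attached to $o$. It is
bipartite and has no double edge. If the change of $q$ is written $\xi=(-1)^z\psi$,
each constraint $l$ becomes an oriented edge $p\to p'$ and requires
$\psi(p')-\psi(p)\le u_l$. We give this edge the length $u_l$, and denote the edge of
$j$ by $a\to b$.

Choose $M$ such that $u_j\le M-1$. Apply (\ref{harmonic}) to the successive rings of
edges around $e$. This gives $R$ such that any lattice path between $a$ or $b$ and the
outside of the ball of radius $R$ has length at least $M$. Merge the outside of the
ball with $o$. Let $d(p)$ be the length of the shortest oriented path from $a$ to $p$
that avoids $j$, and set
\[
\psi(p)=\min(d(p),M)-\min(d(o),M).
\]
This function vanishes at $o$ and outside the ball. It satisfies every constraint
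other than $j$, and $\psi(b)-\psi(a)=\min(d(b),M)$. We must check that
$d(b)\ge u_j+\kappa$.

A simple path from $a$ to $b$ that uses an edge leaving the ball contains a lattice
path between $a$ or $b$ and the outside, so it has length at least $M$. Any other
simple path avoiding $j$ forms with $e$ a cycle of the original graph, and has at least
three edges. The terms $\mp s$ in (\ref{slack}) telescope around the cycle. The length
of the path therefore exceeds $u_j$ by
\[
\sum_{l\in\mathrm{path}}\beta_lZ_l-\beta_jZ_e,\qquad\mbox{with all }\beta=4/\sqrt3+O(\mu).
\]
If the cycle contains $o$, it stays at bounded depth, all these $Z$ are
$\frac12+O(\mu)$, and the excess is larger than $1$. If not, it is a closed curve in
the plane and crosses $\ell$ at a second contact. There $Z=Z_e+O(\mu)$ by
(\ref{balance}), since we may assume that the slacks within distance $2R$ are bounded
above and below. The two or more remaining terms then give an excess larger than a
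fixed $\kappa$.

The change $\xi$ has the desired effect on $s$, but it alters $Z$ along whole rays. We
cut these rays with (\ref{dump}). Let $n_i=10Ri$, and let $t_i$ be the minimum of $1$
and of the slacks on the edges touching the three copies of the ball that occur in
$\xi^{[n_i]}$. By (\ref{harmonic}) there is $I$ such that
$\bar t=\sum_{i\le I}t_i\ge2M$. The change $\sum_{i\le I}(t_i/\bar t)\,\xi^{[n_i]}$ has
bounded range and equals $\xi$ on the ball. On the other copies, which are disjoint, it
changes $s$ by at most $2Mt_i/\bar t\le t_i$. This proves (\ref{reach}) in case (b).

In case (a) we use `wheels', which are larger frictional versions of the moves of
\cite{Tighe}. A wheel of radius $r$ around a bead puts the compression $Z=1$, $s=0$ on
the first $r$ contacts of the four half-lines leaving that bead. The four end beads are
the corners of a rectangle. We tie them with a rim of four zigzag chains in tension,
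which pass through the aligned contact points just outside the rectangle. Two chains
carry a horizontal force $1/\sqrt3$, and two a vertical force $1$. The three forces on a
corner bead add up to zero and their lines of action meet in one point. A wheel that
stays below the top layer is thus a move.

Rims of different radii are disjoint and contain $O(r)$ contacts. The wheel of radius
$r$ can be added with an amplitude $t_r/C$, where $t_r$ is the smallest slack on its
rim. By (\ref{harmonic}), we can therefore add any prescribed compression to the two
lines through a given bead, throughout a given bounded region, using rims that lie
outside this region. The same holds for any fixed number of beads at once, after
dividing the available slack between them.

Now let $\xi=1$ on the two variables that appear in $s_e$, and $\xi=0$ elsewhere. By
(\ref{param}), the only contact of $\ell$ which is affected is $e$, where $s$ changes by
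$2$ and $Z$ by $-\mu$. So $u^+$ changes by $-2-\mu\beta_+$ and $u^-$ by $2-\mu\beta_-$.
These have opposite signs because $\mu<\sqrt3$. Choose the sign of $\xi$ so that $u_j$
decreases. The move generated by $I^{-1}\sum_{i\le I}\xi^{[10i]}$ has the same effect at
$e$, and changes the other contacts of $\ell$ by $O(1/I)$ only.

Fix $I$ large, and take a box containing the range of this move. Add a small
compression on $\ell$, and a large one on every other line meeting the box. In the box,
the resulting pattern is negative at $j$ and non-negative elsewhere. Multiply it by a
large constant so that it overcomes $u_j$. The compressions are supplied by wheels,
with one center on $\ell$ and the other centers off $\ell$. Taking $z_0$ larger than the
range of the whole construction proves (\ref{reach}) in case (a).

The third step turns this local property into a bound on fluctuations at all scales.
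Let $\Gamma$ be the largest eigenvalue of the covariance matrix of $(u_j)_{j\in J}$. We
show that
\begin{equation}\label{infrared}
\Gamma\le C .
\end{equation}
In this step only, we multiply the terms $j\notin J$ in the squared norm of $\V$ by a
weight in $(0,1]$, so small that these coordinates contribute at most $1$ to the squared
diameter of $K$. Then $\Gamma_0\le2\Gamma+2$ in (iii), and (\ref{reach}) still holds.

Let $g\in H^1$ vanish on the facet $u_j=0$, with $j\in J$. If $\eta$ reaches $j$ from
$u$, the ray $u+t\eta$ leaves $K$ through that facet at a time $t_*<1$. Hence
$g(u)^2\le\int_0^{t_*}(\partial_\eta g)^2(u+t\eta)\,dt$. Integrate over $u$, use the
translation invariance of volume, and sum over $\mathcal M_j$. If $E$ is the event in
(\ref{reach}), we get $\av{g^2\mathbf 1_E}\le C_\epsilon\av{|\nabla g|^2}$. Next,
\[
\av g\,\Prob(E)=\av{g\mathbf 1_E}-\Cov(g,\mathbf 1_E),\qquad
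\Cov(g,\mathbf 1_E)^2\le\epsilon\,\Var\,g .
\]
With (iii) and $\epsilon\le1/2$, this yields
\begin{equation}\label{friedrichs}
\av g^2\le8\,[C_\epsilon+\epsilon C_0(2\Gamma+2)]\,\av{|\nabla g|^2}.
\end{equation}

Take $\lambda$ supported in $J$, with $\sum\lambda_j^2=1$ and
$\Var(\lambda\cdot u)=\Gamma$. Let $v:K\to\V$ be the field given by (ii) for the source
$\lambda\cdot(u-\av u)$. An integration by parts gives
$\Gamma=\sum_j\lambda_j\av{v_j}$. Since $v$ is tangent to the boundary, its component
$v_j$ vanishes on the facet $u_j=0$. Also
$\sum_{j\in J}\av{|\nabla v_j|^2}\le\av{\|\nabla v\|^2}\le\Gamma$. Applying
(\ref{friedrichs}) to each $v_j$, we find
\[
\Gamma^2\le\sum_{j\in J}\av{v_j}^2\le8\,[C_\epsilon+\epsilon C_0(2\Gamma+2)]\,\Gamma .
\]
The choice $\epsilon=1/(32C_0)$ gives $\Gamma\le16C_\epsilon+1$, which is
(\ref{infrared}).

In case (b) it follows that $Z$ fluctuates little. Let $n=\lceil1/\mu\rceil$. By
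(\ref{balance}), $Z_e$ is the average of $Z$ over the last $n$ contacts of its line, plus
$\mu$ times a combination of at most $2n$ values of $s$ with bounded coefficients. If $e$
lies at a depth less than $n$, the same holds with the average replaced by the top value
$1/2$. So (\ref{infrared}) gives $\Var\,Z_e\le C(1/n+\mu^2n)\le C\mu$, and by (i)
\begin{equation}\label{rare}
\Prob(Z_e\le1/4)\le Ce^{-1/(C\sqrt\mu)} .
\end{equation}

The fourth step follows the displacement of the facets under the load. For each
constraint $j$ we construct a field $w^j:K\to\V$ of bounded range such that
\begin{equation}\label{walls}
w^j_l=\delta_{jl}\ \mbox{ on the facet }u_l=0\ \mbox{ for every }l,\qquad
\av{|w^j|^2+\|\nabla w^j\|^2}\le C .
\end{equation}
Choose a local move $\eta^j$ with $\eta^j_j=1$. For each $l\ne j$ in its range such that
$\{j,l\}$ is tight, choose a dual move $\eta^{jl}$ with $\eta^{jl}_j=1$ and
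$\eta^{jl}_l=0$. Let $\Nb_j$ be the set of constraints in a box containing the ranges of
all these moves, together with two dummy indices. For the remaining $l\in\Nb_j$ put
$\eta^{jl}=\eta^j$.

Let $\tau_l=\zeta(u_l)/u_l$, where $\zeta$ is smooth, takes values in $[0,1]$, equals $1$
near $0$ and vanishes from $u_*$ on. For the dummy indices put $\tau_l=1$. Define
\[
\chi_{lm}=\tau_l\tau_m\Big/\sum_{\{l',m'\}\subset\Nb_j}\tau_{l'}\tau_{m'},\qquad
w^j=\sum_{l\in\Nb_j,\ l\ne j}\chi_{jl}\,\eta^{jl},
\]
where the first sum runs over pairs of distinct indices. On the facet $u_l=0$ only the
pairs containing $l$ keep a weight, and $\chi_{jl}$ vanishes identically if $\{j,l\}$ is
not tight. This gives the first property in (\ref{walls}). Clearing denominators shows
that $w^j$ is smooth up to the boundary, except where three slacks of $\Nb_j$ vanish. By
the first step, this singular set has codimension at least three.

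To bound the gradient, let $\tau_*\ge0$ be the third largest of the $\tau_l$, and put
$\chi_l=\sum_m\chi_{lm}$. The derivative of any weight $\chi_{l'm'}$ with respect to
$\tau_l$ has modulus at most $\chi_l(1-\chi_l)/\tau_l$, and
$|d\tau_l/du_l|\le C(1+\tau_l^2)$. The two largest $\tau$ are at least $1$, thanks to the
dummy indices. Comparing each pair with the largest one, we find $\chi_l\le C\tau_l$ for
all $l$, and $1-\chi_l\le C\tau_*/\tau_l$ when $\tau_l$ is one of the two largest. Use
the second bound for these two indices, and $\chi_l\le C\min(1,\tau_l)$ for the others.
This gives
\[
|w^j|+\|\nabla w^j\|\le CB(1+\tau_*).
\]
By (\ref{small}), $\Prob(\tau_*>t)\le CB^3t^{-3}$ for $t\ge1$. So
$\av{\tau_*^{5/2}}\le CB^3$, which proves (\ref{walls}) in case (a).

In case (b), suppose first that $Z>1/4$ on all contacts of $\Nb_j$. Then $u^++u^->2u_*$
on each of them. Only pairs and triples on distinct contacts contribute, and for these
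$B\le C$. The complementary event contributes at most $C\mu^{-C}e^{-1/(C\sqrt\mu)}\le C$,
by (\ref{rare}) and H\"older's inequality with exponents $5/4$ and $5$. This completes
the proof of (\ref{walls}).

We can now prove (\ref{key}), for which it suffices to consider real $\varphi$ and $U$.
Translate the polytope of the load $1+F\varphi$ by $-FU$. It then lies in the same affine
space as $K$ and is defined by $u_j\ge-FU_j$. The field $w=-\sum_jU_jw^j$ has on each
facet the normal velocity of that facet. Since the $w^j$ have bounded range,
(\ref{walls}) gives $\av{|w|^2+\|\nabla w\|^2}\le C|U|^2$. No two constraints share a
facet, so integrals over the polytope are differentiable in $F$, with a derivative given
by the flux through the boundary. The divergence theorem yields, for any $\lambda$,
\begin{equation}\label{response}
\lambda\cdot G=\lambda\cdot U+\lambda\cdot\av w+\Cov(\lambda\cdot u,\dv w).
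\end{equation}
In particular $G$ is linear in $\varphi$.

Let $v$ again be the field (ii) for the source $\lambda\cdot(u-\av u)$, now with the
unweighted norm. We have
\begin{equation}\label{bochner}
\Cov(\lambda\cdot u,\dv w)=-\av{\dv v\ \dv w}=-\av{\mathrm{tr}(\nabla v\,\nabla w)} .
\end{equation}
Indeed, the last two integrands differ by the divergence of $v\,\dv w-(v\cdot\nabla)w$.
This field has no flux, because $v$ is tangent to each facet and the normal component of
$w$ is constant on it. The calculation is valid for any tangent $v\in H^1$ that vanishes
near the singular sets. A general tangent $v$ is a limit in $H^1$ of such fields. To see
this, first truncate its modulus, and then cut it off within a distance $t$ of the
singular sets. The gradient of the cutoff has a squared $L^2$ norm $O(t)$, since their
codimension is at least three.

If $\lambda$ is a unit vector supported in $J$, then (ii) and (\ref{infrared}) give
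$\av{\|\nabla v\|^2}\le\Gamma\le C$. By the Cauchy--Schwarz inequality in
(\ref{bochner}), each term of (\ref{response}) is at most $C|U|$. This proves
(\ref{key}), and with it the results (a) and (b).

How does this compare with the simulations? The linear widening seen on small systems by
Ostojic and Panja \cite{OP} is, in the sense of (\ref{resA}) and (\ref{width}), the true
large scale behavior of the ensemble. Its rate is proportional to $\mu$ at small
friction, up to constant factors. In that regime the linear response never crosses over
to a single peak, however deep the layer. The absence of merging agrees with Breton
\etal\ \cite{Breton}, and their law $c_0-c\propto\mu$ has the largest order that
(\ref{rays}) allows. Their law $W\sim\sqrt{Dz}$, on the other hand, cannot be the
asymptotic linear response of the flat ensemble.

This does not put their data in doubt. Their overload was as large as the confining
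force. Moreover, as pointed out in \cite{OP}, a sequential construction need not sample
the flat measure. In the flat measure a configuration of the upper layers is weighted by
the volume of all its possible continuations, so that the deep layers act on the shallow
ones. A hyperbolic equation has no such influence.

Finally, several questions remain open. Our constants are not explicit, and the proof
gives a very small $\mu_0$, so that only (\ref{resA}) is established at usual values of
the friction. The lower bound on the width holds on average over depths and not at each
depth. We have not determined the shape of the peaks, the sign of their shift, or the
response to a finite overload. Since steps three and four use little besides the
existence of local moves, it would be natural to try them on packings with geometrical
disorder.

\end{document}
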